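\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\uW}{\mathrm{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\inte}{int}

\title[Pseudoisometric extensions]{A short proof of the Edeko--Kreidler characterization of pseudoisometric extensions}
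\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edeko and Kreidler characterized the open pseudoisometric extensions $K\to L$ of a topologically ergodic system in two ways: the uniform enveloping semigroupoid is a compact groupoid, and the closed, invariant, finitely generated, projective $\uC(L)$-submodules of $\uC(K)$ have dense union. We give a short proof of this theorem for general groupoid actions, with no metrizability assumption. The proof is a cycle of three implications, each obtained by a direct construction. It uses neither the theory of Banach bundles nor the Serre--Swan theorem. Beyond basic topology and functional analysis, it needs only the Haar measure and the Peter--Weyl theorem for one compact group.
\end{abstract}

\maketitle

A homeomorphism $\varphi$ of a compact space $K$ is equicontinuous exactly when the uniform closure of its powers is a compact group. This in turn happens exactly when the eigenfunctions of the Koopman operator $T_\varphi\colon f\mapsto f\circ\varphi$ span a dense subspace of $\uC(K)$. The relative counterparts of such systems are the pseudoisometric extensions $q\colon (K,\varphi)\to(L,\psi)$, which are the building blocks in Furstenberg's structure theorem \cite{Fur63}. For minimal distal systems, A.\ W.\ Knapp \cite{Kna67} studied them through the $\uC(L)$-module $\uC(K)$. N.\ Edeko and H.\ Kreidler \cite{EK20} removed minimality by passing to the smallest closed semigroupoid $\cE_{\mathrm u}(q)$ that contains the restrictions of the powers of $\varphi$ to the fibers of $q$. Their main result reads as follows.

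\begin{theorem*}[Edeko--Kreidler]
Let $q\colon (K,\varphi)\to(L,\psi)$ be an open extension and suppose that $T_\psi$ fixes only the constant functions. Then the following are equivalent.
\begin{enumerate}[(a)]
\item The extension $q$ is pseudoisometric.
\item $\cE_{\mathrm u}(q)$ is a compact groupoid.
\item The closed, finitely generated, projective $\uC(L)$-submodules $M\subset\uC(K)$ with $T_\varphi M=M$ have dense union in $\uC(K)$.
\end{enumerate}
\end{theorem*}

The proof in \cite{EK20} treats (a)$\iff$(b) and (b)$\iff$(c) separately. The first equivalence rests on an Arzel\`a--Ascoli theorem for fiber maps and on the openness of the structure maps of a compact transitive groupoid \cite[Theorem 3.13, Proposition 3.18]{EK20}. The second rests on a Peter--Weyl theorem for groupoid representations and on a Serre--Swan theorem for Banach bundles \cite[Theorem 4.8, Proposition 4.13]{EK20}. It also draws on Gierz's monograph \cite{Gie82} for the correspondence between subbundles and submodules, a criterion for local triviality, and a Stone--Weierstrass theorem for bundles. We know of no other proof. The later article \cite{EK22} quotes the result, while \cite{EJK23} and \cite{AHK26} develop the bundle methods for other settings.

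Our aim is to show that none of this machinery is needed. We prove the cycle (a)$\implies$(b)$\implies$(c)$\implies$(a) as follows.
\begin{itemize}
\item The graphs of isometries between fibers converge along any ultrafilter to the graph of an isometry. This gives (a)$\implies$(b).
\item Under (b), the space $K$ is the quotient of a product $X\times F$ by a compact group $H$, where $F$ is a fiber. Averaging over $H$ turns finite-dimensional invariant subspaces of $\uC(F)$ into submodules with dense union. The formula for the shortest solution of a linear system exhibits each of these modules as a direct summand of some $\uC(L)^n$. This gives (b)$\implies$(c).
\item Each closed, invariant, finitely generated module defines an invariant pseudometric by an explicit formula. The open mapping theorem shows that it is continuous. This gives (c)$\implies$(a), without using projectivity, ergodicity or the enveloping semigroupoid.
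\end{itemize}

Two ideas are retained from \cite{EK20}: taking limits of graphs, and applying the Peter--Weyl theorem to a single isotropy group. The other ingredients also have precedents. Writing an isometric extension of minimal systems as a factor of a group extension is classical, see \cite[Chapter 1]{Gla03}. Our modules are the section modules of associated vector bundles, whose projectivity is well known, see \cite[Section 3]{BDH17}. Combining Tietze's theorem with averaging goes back to Gleason \cite{Gle50}, and the shortest solutions are the canonical coefficients of frame theory, cf.\ \cite{FL02}. Our pseudometric has the form of the distance formulas of Kantorovich and Connes \cite{Con89}. Its closest predecessor is in \cite[Section 1]{EK22}, where local bases of a projective module yield a pseudometric that need not be invariant but proves equicontinuity. What is new here is the way these elementary devices combine into a complete proof.

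\medskip
\textbf{Organization of the article.} Section \ref{sec:actions} contains the definitions and states the result for groupoid actions as Theorem \ref{thm:main}. Sections \ref{sec:compact}, \ref{sec:modules} and \ref{sec:metrics} prove one implication each. In Section \ref{sec:bundles} we derive the additional statements of \cite[Theorem 4.14]{EK20} about subbundles; this section is not needed for the theorem above. Section \ref{sec:applications} returns to extensions of dynamical systems. No result of \cite{EK20} is used in the proofs.

\medskip
\textbf{Terminology and Notation.} Compactness includes the Hausdorff property, and functions are complex-valued. Throughout, $q\colon K\to L$ is an open continuous surjection of nonempty compact spaces. We write $K_l=q^{-1}(l)$ and $K\times_LK=\bigcup_{l\in L}K_l\times K_l$. The space $\uC(K)$ is a $\uC(L)$-module via $af=(a\circ q)f$. A module is \emph{projective} if it is a direct summand of a free module. For $f\in\uC(K)$ and $M\subset\uC(K)$ we put
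\[
\|f\|_l=\max_{x\in K_l}|f(x)|,\qquad M_l=\{f|_{K_l}\mid f\in M\}.
\]
For a tuple $\bff=(f_1,\dots,f_n)$ in $\uC(K)$ and $c$ in $\C^n$ or in $\uC(L)^n$, we write $c\cdot\bff=\sum_i c_if_i$. The Euclidean norm of $c\in\C^n$ is $|c|$.

\section{Groupoid actions and fiber maps}\label{sec:actions}

We follow the definitions of \cite{EK20}, beginning with the space in which the enveloping semigroupoid is formed.

\begin{definition}
For a Hausdorff space $Y$ let $\uC_q(K,Y)=\bigcup_{l\in L}\uC(K_l,Y)$, and put $s(\theta)=l$ for $\theta\in\uC(K_l,Y)$. The \emph{compact-open topology} on this set is generated by the sets
\[
\uW(C,O)=\{\theta\mid \theta(C\cap K_{s(\theta)})\subset O\},\qquad C\subset K\text{ compact},\ O\subset Y\text{ open}.
\]
The subspace $\uC_q^q(K,K)\subset\uC_q(K,K)$ consists of the maps $\theta$ whose image lies in one fiber, denoted by $K_{r(\theta)}$. We call $\theta$ \emph{invertible} if it is a bijection onto $K_{r(\theta)}$. A \emph{subsemigroupoid} of $\uC_q^q(K,K)$ is a subset closed under the compositions $\theta\eta$, which are defined when $s(\theta)=r(\eta)$. It is a \emph{groupoid} if its elements are invertible and it contains their inverses.
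\end{definition}

The next lemma collects the standard facts that we need. In particular, it shows that every groupoid in $\uC_q^q(K,K)$ is a topological groupoid.

\begin{lemma}\label{lem:top}
The following assertions hold.
\begin{enumerate}[(i)]
\item The space $\uC_q(K,Y)$ is Hausdorff. The maps $s$, $r$, evaluation $(\theta,x)\mapsto\theta(x)$, composition and inversion are continuous where they are defined.
\item For $\bff\in\uC(K)^n$, the function $(l,c)\mapsto\|c\cdot\bff\|_l$ is continuous on $L\times\C^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For open $U\subset L$ we have $s^{-1}(U)=\uW(q^{-1}(L\setminus U),\emptyset)$ and $r^{-1}(U)=\uW(K,q^{-1}(U))$. For invertible $\theta$, the conditions $\theta^{-1}\in\uW(C,O)$ and $\theta\in\uW(K\setminus O,K\setminus C)$ are equivalent. This settles $s$, $r$ and inversion.

If $\theta\in\uW(C,O)$, then $C$ misses the compact set $\theta^{-1}(Y\setminus O)$. Hence $\theta\in\uW(C',O)$ for some compact neighborhood $C'$ of $C$. For $C=\{x\}$ this is the continuity of evaluation. If $\theta\eta\in\uW(C,O)$, apply the same observation to $\theta$ and the compact set $\eta(C\cap K_{s(\eta)})$. We obtain neighborhoods $\uW(C',O)$ of $\theta$ and $\uW(C,\inte C')$ of $\eta$ whose compositions lie in $\uW(C,O)$.

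Maps with different domains are separated by $s$. If $s(\theta)=s(\eta)$ and $\theta(x)\ne\eta(x)$, choose disjoint open sets $O_1,O_2$ and a compact neighborhood $C$ of $x$ with $\theta\in\uW(C,O_1)$ and $\eta\in\uW(C,O_2)$. These two sets are disjoint inside the open set $s^{-1}(q(\inte C))$, which contains $\theta$ and $\eta$.

(ii) For $f\in\uC(K)$, the set $\{l\mid\|f\|_l>t\}=q(\{|f|>t\})$ is open and the set $\{l\mid\|f\|_l\ge t\}=q(\{|f|\ge t\})$ is closed. So $\|c\cdot\bff\|_l$ is continuous in $l$, and it is Lipschitz in $c$ uniformly in $l$.
\end{proof}

An \emph{action} $(K,q,\cG)$ of a groupoid $\cG$ with unit space $L$ assigns to each $g\in\cG$ a homeomorphism $\varphi_g\colon K_{s(g)}\to K_{r(g)}$, compatibly with products and units. In \cite{EK20} the groupoid carries a topology and the action is jointly continuous. We only use that
\[
\cS=\{\varphi_g\mid g\in\cG\}
\]
is a groupoid in $\uC_q^q(K,K)$ containing every $\id_{K_l}$.

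\begin{definition}\label{def:action}
Let $(K,q,\cG)$ be a groupoid action.
\begin{enumerate}[(i)]
\item Its \emph{uniform enveloping semigroupoid} $\cE=\cE_{\mathrm u}(K,q,\cG)$ is the smallest closed subsemigroupoid of $\uC_q^q(K,K)$ containing $\cS$.
\item An \emph{invariant pseudometric} is a continuous function $p\colon K\times_LK\to[0,\infty)$ which is a pseudometric on each fiber and satisfies $p(\theta x,\theta y)=p(x,y)$ for all $\theta\in\cS$ and $x,y\in K_{s(\theta)}$. The action is \emph{pseudoisometric} if some family of invariant pseudometrics generates the topology of each fiber, and \emph{isometric} if a single one does.
\item $\cG$ is \emph{topologically ergodic} if every $a\in\uC(L)$ with $a\circ s=a\circ r$ on $\cG$ is constant (cf.\ \cite[Corollary 3.33]{EK20}).
\item A family of subspaces $B_l\subset\uC(K_l)$, $l\in L$, is \emph{invariant} if $B_{r(\theta)}\circ\theta\subset B_{s(\theta)}$ for all $\theta\in\cS$. Equality then holds, because $\cS$ contains inverses. A submodule $M\subset\uC(K)$ is \emph{invariant} if the family $(M_l)_{l\in L}$ is.
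\end{enumerate}
\end{definition}

Since the fibers are compact, a family of invariant pseudometrics generates their topologies if and only if it separates the points of each fiber.

\begin{theorem}\label{thm:main}
Let $(K,q,\cG)$ be an action of a topologically ergodic groupoid. Then the following are equivalent.
\begin{enumerate}[(a)]
\item The action is pseudoisometric.
\item $\cE$ is a compact groupoid.
\item The closed, invariant, finitely generated, projective $\uC(L)$-submodules of $\uC(K)$ have dense union.
\item The closed, invariant, finitely generated $\uC(L)$-submodules of $\uC(K)$ separate the points of $K$.
\end{enumerate}
If $K$ is metrizable, these conditions hold if and only if the action is isometric.
\end{theorem}

\begin{remark}
In \cite[Theorem 4.14]{EK20} there is also the condition that the modules in (c) generate $\uC(K)$ as a $\uC^*$-algebra. It follows from (c) and implies (d), so it is covered as well.
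\end{remark}

\section{Compactness of the uniform enveloping semigroupoid}\label{sec:compact}

The first implication is a matter of general topology.

\begin{proposition}\label{prop:ab}
If $(K,q,\cG)$ is pseudoisometric, then $\cE$ is a compact groupoid.
\end{proposition}

\begin{proof}
Let $\cI\supset\cS$ be the groupoid of all invertible $\theta\in\uC_q^q(K,K)$ that preserve every invariant pseudometric. We show that $\cI$ is compact. Let $\fU$ be an ultrafilter on $\cI$; ``almost all $\theta$'' refers to $\fU$. Put $l=\lim_\fU s(\theta)$ and $l'=\lim_\fU r(\theta)$. Let $Z$ be the set of points of $K\times K$ each of whose neighborhoods meets the graph of almost every $\theta$. Then $Z$ is closed and contained in $K_l\times K_{l'}$. Each point outside $Z$ has a neighborhood that misses almost all graphs, and therefore
\begin{equation}\label{eq:miss}
\text{a compact set disjoint from $Z$ is disjoint from almost all graphs.}
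\end{equation}

Suppose that $x\in K_l\setminus\pr_1(Z)$, and take a compact neighborhood $C$ of $x$ disjoint from $\pr_1(Z)$. By \eqref{eq:miss} applied to $C\times K$, we have $s(\theta)\notin q(C)$ for almost all $\theta$. This is impossible, since $q(C)$ is a neighborhood of $l$. Hence $\pr_1(Z)=K_l$. As the maps in $\cI$ are invertible, the same argument gives $\pr_2(Z)=K_{l'}$.

If $(x,y),(x',y')\in Z$, then any two neighborhoods of these points are met by a common graph. By continuity, $p(x,x')=p(y,y')$ for every invariant pseudometric $p$. In particular, $x=x'$ if and only if $y=y'$. So $Z$ is the graph of a bijection $\eta\colon K_l\to K_{l'}$ preserving all $p$. Such a map is continuous, hence $\eta\in\cI$. If $\eta\in\uW(C,O)$, then \eqref{eq:miss} applied to $C\times(K\setminus O)$ shows that almost all $\theta$ lie in $\uW(C,O)$. Thus $\fU$ converges to $\eta$, and $\cI$ is compact.

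By Lemma \ref{lem:top}, $\cI$ is closed. So $\cE$ is a closed subset of $\cI$, and is compact. The set $\cE^{-1}$ is then also a compact subsemigroupoid containing $\cS$. Hence $\cE\subset\cE^{-1}$, and $\cE$ is a groupoid.
\end{proof}

\section{Invariant submodules}\label{sec:modules}

In this section we assume that $\cG$ is topologically ergodic and that $\cE$ is a compact groupoid. Fix $o\in L$ and set
\[
F=K_o,\qquad X=\{\alpha\in\cE\mid s(\alpha)=o\},\qquad H=\{h\in X\mid r(h)=o\}.
\]
By Lemma \ref{lem:top}, $X$ is compact and $H$ is a compact group acting continuously on $F$ and, by composition from the right, on $X$. Moreover, $\alpha\mapsto f\circ\alpha\in\uC(F)$ is norm continuous on $X$ for each $f\in\uC(K)$, because $f(\alpha z)$ is continuous on the compact space $X\times F$.

Let $\cV$ be the set of finite-dimensional subspaces $V\subset\uC(F)$ with $V\circ h=V$ for all $h\in H$. It is closed under finite sums. We use the Peter--Weyl theorem in the following form \cite[Theorem 15.14]{EFHN15}: for a strongly continuous representation of a compact group on a Banach space, the finite-dimensional invariant subspaces have dense union. Thus
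\begin{equation}\label{eq:PW}
\textstyle\bigcup\cV\text{ is dense in }\uC(F).
\end{equation}
The following proposition gives the implication (b)$\implies$(c).

\begin{proposition}\label{prop:bc}
For $V\in\cV$ let
\[
M^V=\{f\in\uC(K)\mid f\circ\alpha\in V\text{ for all }\alpha\in X\}.
\]
Then the following assertions hold.
\begin{enumerate}[(i)]
\item The union of the spaces $M^V$, $V\in\cV$, is dense in $\uC(K)$.
\item $M^V$ is a closed invariant submodule, and $M^V\circ\alpha=V$ for every $\alpha\in X$.
\item $M^V$ is finitely generated and projective.
\end{enumerate}
\end{proposition}

Elements of $M^V$ are produced by averaging against the Haar probability measure of $H$. The next lemma is the only place where ergodicity enters.

\begin{lemma}\label{lem:average}
The map $r\colon X\to L$ is onto, and
\[
(Eu)(\alpha z)=\int_H u(\alpha h,h^{-1}z)\,\mathrm dh\qquad(\alpha\in X,\ z\in F)
\]
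defines a linear contraction $E$ from $\uC(X\times F)$ onto $\uC(K)$. If $V\in\cV$ and $u(\alpha,\cdot)\in V$ for all $\alpha\in X$, then $Eu\in M^V$.
\end{lemma}

\begin{proof}
The set $\{(s(\theta),r(\theta))\mid\theta\in\cE\}$ is a closed equivalence relation on $L$, so the quotient of $L$ by it is a compact Hausdorff space. By ergodicity, every continuous function on this quotient is constant. Hence the quotient is a point, and $r(X)=L$.

Consequently $\pi\colon X\times F\to K$, $(\alpha,z)\mapsto\alpha z$, is a continuous surjection of compact spaces, and therefore a quotient map. If $\alpha z=\beta w$, then $k=\alpha^{-1}\beta$ lies in $H$ and $(\beta,w)=(\alpha k,k^{-1}z)$. The integral is a continuous function of $(\alpha,z)$, and by invariance of the Haar measure it is constant on the fibers of $\pi$. So it defines $Eu\in\uC(K)$. Clearly $\|Eu\|\le\|u\|$ and $E(f\circ\pi)=f$ for $f\in\uC(K)$. The last claim follows from $(Eu)\circ\alpha=\int_H u(\alpha h,\cdot)\circ h^{-1}\,\mathrm dh$.
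\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bc}]
(i) By the Stone--Weierstrass theorem and \eqref{eq:PW}, the finite sums $\sum_j u_j(\alpha)v_j(z)$ with $u_j\in\uC(X)$ and all $v_j$ in a common $V\in\cV$ are dense in $\uC(X\times F)$. The continuous surjection $E$ maps them into $\bigcup_V M^V$.

(ii) It is clear that $M^V$ is a closed submodule. Let $\alpha\in X$ and $v\in V$. On the closed set $\{\beta\in X\mid r(\beta)=r(\alpha)\}$, the map $\beta\mapsto v\circ\alpha^{-1}\beta$ is continuous with values in the finite-dimensional space $V$. By Tietze's theorem it extends to a continuous map $\Phi\colon X\to V$. Put $u(\beta,z)=\Phi(\beta)(z)$. Then $u(\alpha h,h^{-1}z)=v(z)$ for all $h\in H$, so $Eu\in M^V$ satisfies $(Eu)\circ\alpha=v$. This proves $M^V\circ\alpha=V$. For $\theta\in\cS$ choose $\alpha\in X$ with $r(\alpha)=s(\theta)$. Then $\theta\alpha\in X$, and invariance follows from
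\[
M^V_{r(\theta)}\circ\theta=V\circ(\theta\alpha)^{-1}\theta=V\circ\alpha^{-1}=M^V_{s(\theta)}.
\]

(iii) For a tuple $\bff=(f_1,\dots,f_n)$ in $M^V$ consider the linear maps
\[
A_\alpha\colon\C^n\to V,\qquad c\mapsto(c\cdot\bff)\circ\alpha.
\]
They depend continuously on $\alpha$, so the set of $\alpha$ for which $A_\alpha$ is onto is open. By (ii), these sets cover $X$ as $\bff$ varies. Joining finitely many tuples, we obtain one for which every $A_\alpha$ is onto. Give $V$ any inner product, and for $f\in M^V$ consider the vector
\begin{equation}\label{eq:least}
A_\alpha^*(A_\alpha A_\alpha^*)^{-1}(f\circ\alpha)\in\C^n,
\end{equation}
which depends continuously on $\alpha$. It solves $A_\alpha c=f\circ\alpha$ and is orthogonal to $\ker A_\alpha$. So it is the unique shortest vector $c$ such that $c\cdot\bff=f$ on $K_{r(\alpha)}$, and therefore depends only on $r(\alpha)$. Since $r\colon X\to L$ is a quotient map, \eqref{eq:least} defines an element $\lambda(f)\in\uC(L)^n$ with $\lambda(f)\cdot\bff=f$. The formula shows that $\lambda$ is $\uC(L)$-linear. Thus the module homomorphism $\uC(L)^n\to M^V$, $a\mapsto a\cdot\bff$, has the right inverse $\lambda$, and $M^V$ is isomorphic to a direct summand of $\uC(L)^n$.
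\end{proof}

\section{Invariant pseudometrics}\label{sec:metrics}

To close the cycle, we associate with a family $B=(B_l)_{l\in L}$ of subspaces $B_l\subset\uC(K_l)$ the function
\[
p_B(x,y)=\sup\{|e(x)-e(y)|\mid e\in B_l,\ \|e\|\le1\}\qquad(x,y\in K_l).
\]
It is a pseudometric on each fiber, and $p_B(x,y)>0$ precisely when $B_l$ separates $x$ and $y$. If $B$ is invariant, then each $\theta\in\cS$ induces an isometry of $B_{r(\theta)}$ onto $B_{s(\theta)}$, and so preserves $p_B$. Only continuity remains to be checked.

\begin{lemma}\label{lem:cont}
Let $\bff\in\uC(K)^n$ and $B_l=\{(c\cdot\bff)|_{K_l}\mid c\in\C^n\}$. Suppose that there is an $R>0$ such that, for all $l\in L$, every $e\in B_l$ with $\|e\|\le1$ is the restriction of some $c\cdot\bff$ with $|c|\le R$. Then $p_B$ is continuous on $K\times_LK$.
\end{lemma}

\begin{proof}
The unit ball of $B_l$ consists precisely of the restrictions of the functions $(c\cdot\bff)/\max(1,\|c\cdot\bff\|_l)$ with $|c|\le R$. Hence
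\[
p_B(x,y)=\max_{|c|\le R}\frac{|(c\cdot\bff)(x)-(c\cdot\bff)(y)|}{\max(1,\|c\cdot\bff\|_{q(x)})}.
\]
By Lemma \ref{lem:top}(ii), this is the maximum of a jointly continuous function over a fixed compact set, and so it is continuous.
\end{proof}

\begin{proposition}\label{prop:da}
If the closed, invariant, finitely generated submodules of $\uC(K)$ separate the points of $K$, then $(K,q,\cG)$ is pseudoisometric.
\end{proposition}

\begin{proof}
Let $M$ be such a module, with generators $\bff=(f_1,\dots,f_n)$. The map $\uC(L)^n\to M$, $a\mapsto a\cdot\bff$, is a bounded linear surjection of Banach spaces. By the open mapping theorem there is an $R>0$ such that every $f\in M$ with $\|f\|\le1$ equals $a\cdot\bff$ for some $a$ with $\max_{l}|a(l)|\le R$.

Now let $f\in M$ satisfy only $\|f\|_l\le1$. Multiplying $f$ by the continuous function $m\mapsto1/\max(1,\|f\|_m)$ on $L$, we achieve $\|f\|\le1$ without changing $f|_{K_l}$. Thus $f=a(l)\cdot\bff$ on $K_l$ with $|a(l)|\le R$, and Lemma \ref{lem:cont} applies to the family $(M_l)_{l\in L}$. So each $M$ yields an invariant pseudometric. By hypothesis, these separate the points of each fiber.
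\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:ab}, \ref{prop:bc} and \ref{prop:da} give (a)$\implies$(b), (b)$\implies$(c) and (d)$\implies$(a), respectively, and (c)$\implies$(d) is obvious.

Suppose that (a) holds and $K$ is metrizable. The open sets $\{p>0\}$, with $p$ an invariant pseudometric, cover the complement of the diagonal in $K\times_LK$. This space is second countable, so a sequence $(p_k)$ suffices to cover it. Then $\sum_k2^{-k}\min(p_k,1)$ is an invariant pseudometric that separates the points of each fiber, and the action is isometric.
\end{proof}

\section{Locally trivial subbundles}\label{sec:bundles}

Edeko and Kreidler also formulate their theorem in terms of the bundle $\uC_q(K)=\uC_q(K,\C)$. The constructions above yield this version too.

\begin{definition}
Let $B=\bigcup_{l\in L}B_l\subset\uC_q(K)$, where each $B_l$ is a subspace of $\uC(K_l)$. We call $B$ a \emph{locally trivial subbundle} if every point of $L$ has a compact neighborhood $N$ for which there are $d\ge0$, $\delta>0$ and a homeomorphism
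\[
\Psi\colon N\times\C^d\to B|_N=\bigcup_{l\in N}B_l
\]
such that each $\Psi(l,\cdot)$ is a linear bijection onto $B_l$ and $\delta|c|\le\|\Psi(l,c)\|\le\delta^{-1}|c|$.
\end{definition}

The restriction of $s$ to $B$ is then open, so this agrees with \cite[Definitions 4.2 and 4.4]{EK20}.

\begin{theorem}\label{thm:bundles}
The conditions of Theorem \ref{thm:main} are also equivalent to the following one.
\begin{enumerate}[(e)]
\item For each $l\in L$, the fibers $B_l$ of the invariant locally trivial subbundles $B\subset\uC_q(K)$ have dense union in $\uC(K_l)$.
\end{enumerate}
If they hold, then the invariant locally trivial subbundles are exactly the sets
\[
B^V=\{v\circ\alpha^{-1}\mid v\in V,\ \alpha\in X\},\qquad V\in\cV.
\]
In particular, each has constant finite dimension, and their class is closed under finite fiberwise sums.
\end{theorem}

\begin{proof}
Assume (e), and let $B$ be an invariant locally trivial subbundle with trivialization $\Psi$ over $N$. For the standard basis vectors $b_i$ of $\C^d$, the functions $f_i(x)=\Psi(q(x),b_i)(x)$ are continuous on $q^{-1}(N)$ by Lemma \ref{lem:top}. Lemma \ref{lem:cont}, applied to the open map $q^{-1}(N)\to N$ with $R=\delta^{-1}$, shows that $p_B$ is continuous over $N$. So $p_B$ is an invariant pseudometric. By (e), these pseudometrics separate the points of each fiber, which gives (a).

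Now assume (b). By Proposition \ref{prop:bc}, the sets $B^V$ have fibers $M^V_l$, are invariant, and have fiberwise dense union. To obtain (e) we show that $B^V$ is locally trivial. Let $d=\dim V$, and choose $\bff\in(M^V)^d$ restricting to a basis over a given point of $L$. By Lemma \ref{lem:top}(ii) and compactness of the unit sphere, there are a compact neighborhood $N$ of this point and $\delta>0$ with
\[
\delta|c|\le\|c\cdot\bff\|_l\le\delta^{-1}|c|\qquad(l\in N,\ c\in\C^d).
\]
All fibers of $B^V$ have dimension $d$, so $\Psi(l,c)=(c\cdot\bff)|_{K_l}$ is a bijection of $N\times\C^d$ onto $B^V|_N$. It is continuous, because the complement of $\Psi^{-1}(\uW(C,O))$ is the projection, along the compact factor $C$, of the closed set
\[
\{(x,l,c)\in C\times N\times\C^d\mid q(x)=l,\ (c\cdot\bff)(x)\notin O\}.
\]
Thus $\Psi$ is an embedding on each compact set $N\times\{|c|\le t/\delta\}$. The image of this set contains the open subset $\{e\mid\|e\|<t\}$ of $B^V|_N$, so $\Psi^{-1}$ is continuous too.

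Finally, let $B$ be any invariant locally trivial subbundle. Following the idea of \cite[Lemma 4.17]{EK20}, we show that the subsemigroupoid
\[
\cT=\{\theta\in\uC_q^q(K,K)\mid B_{r(\theta)}\circ\theta\subset B_{s(\theta)}\}\supset\cS
\]
is closed. Let $(\theta_j)$ be a net in $\cT$ with limit $\theta$, and let $e\in B_{r(\theta)}$. A trivialization near $r(\theta)$ provides, for large $j$, uniformly bounded $e_j\in B_{r(\theta_j)}$ with $e_j\to e$. A trivialization near $s(\theta)$ shows that a subnet of the bounded net $e_j\circ\theta_j\in B_{s(\theta_j)}$ converges to some $e'\in B_{s(\theta)}$. Given $x\in K_{s(\theta)}$, openness of $q$ provides, along a further subnet, points $x_j\in K_{s(\theta_j)}$ with $x_j\to x$. Then $e'(x)=\lim_je_j(\theta_jx_j)=e(\theta x)$ by Lemma \ref{lem:top}. Hence $e\circ\theta=e'$ and $\theta\in\cT$.

It follows that $\cE\subset\cT$. As $\cE$ is a groupoid, $B_{r(\theta)}\circ\theta=B_{s(\theta)}$ for all $\theta\in\cE$. So $V=B_o$ lies in $\cV$ and $B=B^V$. The last claim follows from $B^V+B^{V'}=B^{V+V'}$.
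\end{proof}

\section{Applications to extensions of topological dynamical systems}\label{sec:applications}

Let $q\colon(K,G,\varphi)\to(L,G,\psi)$ be an open extension of actions of a group $G$ by homeomorphisms. The action groupoid $G\ltimes L$ acts on $K$, with
\[
\cS=\{\varphi_g|_{K_l}\mid g\in G,\ l\in L\}.
\]
Its uniform enveloping semigroupoid is by definition $\cE_{\mathrm u}(q)$, and $q$ is called (pseudo)isometric if this groupoid action is. The groupoid $G\ltimes L$ is topologically ergodic exactly when all $G$-invariant functions in $\uC(L)$ are constant. We thus recover \cite[Theorem 7.2]{EK20}; the case $G=\Z$ contains the theorem stated in the introduction.

\begin{theorem}
Let $q\colon(K,G,\varphi)\to(L,G,\psi)$ be an open extension such that all $G$-invariant functions in $\uC(L)$ are constant. Then Theorems \ref{thm:main} and \ref{thm:bundles} hold for $q$, with $\cE=\cE_{\mathrm u}(q)$ and with a submodule $M$ called invariant if $M\circ\varphi_g=M$ for all $g\in G$.
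\end{theorem}

\begin{proof}
Only the two notions of invariance have to be compared. A module with $M\circ\varphi_g=M$ for all $g$ is invariant in the sense of Definition \ref{def:action}, so Proposition \ref{prop:da} applies to such modules. Conversely, the modules $M^V$ of Proposition \ref{prop:bc} satisfy $M^V\circ\varphi_g=M^V$, because $\alpha\mapsto\varphi_g\circ\alpha$ permutes $X$.
\end{proof}

\end{document}
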